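\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{xpl}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dH}{\mathbb{H}_+}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arccot}{arccot}

\title{On the number of phase transitions\\ of planar randomly switched systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
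\maketitle

\begin{abstract}
Let $X$ solve $\dot X_t=A_{I_t}X_t$, where $A_0$ and $A_1$ are real $2\times2$ Hurwitz matrices and $I$ is a Markov process on $\{0,1\}$ with jump rates proportional to $\beta$. When the averaged matrix has a positive eigenvalue, Bena\"im, Le Borgne, Malrieu and Zitt proved that the Lyapunov exponent is negative for small $\beta$ and positive for large $\beta$. They left open whether there is a single threshold. We prove that the exponent has at most three zeros, and that this bound is attained on an open set of systems. The threshold is unique when the two matrices have real eigenvalues.
\end{abstract}

{\footnotesize\noindent\textbf{AMS-MSC.} 60J76; 93E15; 37H15; 33C05}

\section{Introduction}

This paper determines how many times a planar randomly switched system with an unstable average can pass between decay and blow up as its jump rate increases.

Fix $A_0,A_1\in\dR^{2\times2}$, $\lambda\in(0,1)$ and $\beta>0$. Let $I$ be the Markov process that jumps from $0$ to $1$ at rate $\beta\lambda$ and from $1$ to $0$ at rate $\beta(1-\lambda)$, and let $\dot X_t=A_{I_t}X_t$. We work under the hypothesis of Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ}.

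\begin{ass}\label{ass}
The eigenvalues of $A_0$ and $A_1$ have negative real parts, and $A_\lambda=(1-\lambda)A_0+\lambda A_1$ has a positive eigenvalue.
\end{ass}

The main theorem of \cite{BLMZ} states that, for any initial law with $X_0\neq0$, $t^{-1}\log\|X_t\|$ converges almost surely to a constant $\chi(\beta)$ that does not depend on this law. Moreover $\chi<0$ on some interval $(0,\beta_1)$ and $\chi>0$ on some interval $(\beta_2,\infty)$. Whether one can take $\beta_1=\beta_2$ is left open there, except in two symmetric examples. We will see that this fails for the following family.

\begin{xpl}\label{ex}
Take $\lambda=1/2$, $0<\tau<\epsilon<1$ and
\[
A_0=\begin{pmatrix}-\tau&4\\-2&-\tau\end{pmatrix},\qquad
A_1=\begin{pmatrix}-\tau&-2\\2+2\epsilon^2&-\tau\end{pmatrix}.
\]
The two flows spiral in opposite directions, and $A_{1/2}$ has eigenvalues $-\tau\pm\epsilon$.
\end{xpl}

Our main result gives the optimal bound on the number of transitions, with no hypothesis beyond that of \cite{BLMZ}. Let $\pm\omega_i$, with $\omega_i\geq0$, be the imaginary parts of the eigenvalues of $A_i$.

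\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the function $\chi$ has at most three zeros on $(0,\infty)$. In particular it changes sign either once or three times. Moreover:
\begin{itemize}
\item if $A_0$ and $A_1$ have real eigenvalues, or more generally if $(1-\lambda)\omega_0=\lambda\omega_1$, then $\chi$ is strictly increasing, so that one can take $\beta_1=\beta_2$;
\item for a nonempty open set of triples $(A_0,A_1,\lambda)$, the function $\chi$ changes sign three times, so that one cannot take $\beta_1=\beta_2$.
\end{itemize}
\end{thm}

\begin{rem}
Lawley, Mattingly and Reed \cite{LMR} constructed systems with arbitrarily many transitions in high dimension. They also found planar systems with a Hurwitz average that blow up at intermediate rates, a situation that is not covered here. Lagasquie \cite{Lag} looked for a planar system with several intervals of blow up, and found one numerically after replacing the exponential holding times by Gamma variables. For cooperative systems, expansions of $\chi$ at $0$ and at $\infty$ are given in \cite{MSS}. None of these works bounds the number of zeros of $\chi$. The mechanism of Example~\ref{ex} is analogous to the reentrant transition found by Mallick and Marcq \cite{MM} for an oscillator driven by white noise.
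\end{rem}

The bound is proved in Section~\ref{sec:general}. We start from a hypergeometric formula for $\chi$. Formulas of this kind, and their derivation from a transform of the invariant measure, are well known in the theory of one-dimensional disordered systems (see \cite{CLTT,CTT}). The main work is to count the zeros: we show that $\chi$, multiplied by a suitable positive function, is the Laplace transform of a function with at most three sign changes. The last two assertions of Theorem~\ref{thm:main} are proved in Section~\ref{sec:examples}.

\section{The general case}\label{sec:general}

The formula is established in Section~\ref{sec:formula} and extended to complex jump rates in Section~\ref{sec:complex}. The zeros are counted in Sections~\ref{sec:foci} to~\ref{sec:end}. The proofs of two key lemmas are deferred to Sections~\ref{sec:keyF} and~\ref{sec:keyM}.

We use Descartes' rule in Laguerre's form \cite[Part V]{PS}: if a nonzero continuous function on $[0,\infty)$ changes sign at most $p$ times, then its Laplace transform has at most $p$ real zeros in its open half-plane of convergence.

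A \emph{Pick function} is a holomorphic function on the upper half-plane with nonnegative imaginary part. We refer to \cite{SSV} for the integral representations of these functions. For a bounded measurable $\varphi$ on $(0,\infty)$, set
\[
\cO_\varphi(s)=\exp\left(\frac1\pi\int_0^\infty\Big(\frac1{1+y}-\frac1{s+y}\Big)\varphi(y)\,dy\right).
\]
This function is positive on $(0,\infty)$. In the upper half-plane its argument is bounded, with boundary value $\varphi(y)$ at almost every point $-y$. If $-\pi\leq\varphi\leq0$, then $\cO_\varphi$ is a Stieltjes function. It is then the Laplace transform of a positive measure made of an atom at $0$ and a nonincreasing density. The function $\arccot$ takes its values in $(0,\pi)$.

\subsection{An explicit formula}\label{sec:formula}

Set $s=\lambda(1-\lambda)\beta$, $\tau=-\frac12\Tr A_\lambda$ and
\[
M_0=(1-\lambda)\big(A_0-\tfrac12\Tr(A_0)\,\mathrm{Id}\big),\qquad
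M_1=\lambda\big(A_1-\tfrac12\Tr(A_1)\,\mathrm{Id}\big).
\]
Let $\pm a$, $\pm b$ and $\pm c$ be the eigenvalues of $M_0$, $M_1$ and $M_0+M_1$. Assumption~\ref{ass} gives
\begin{equation}\label{eq:ass}
|\Re a|+|\Re b|<\tau<c.
\end{equation}
In particular $M_0$ and $M_1$ have no common eigenvector. Suppose that $ab\neq0$. Up to an exchange of the two states, there are three cases:
\begin{enumerate}
\item[(N)] two nodes: $a>0$ and $b>0$;
\item[(F)] two foci: $a=i\alpha_1$ and $b=-i\alpha_2$, with $\alpha_1\geq\alpha_2>0$;
\item[(M)] a focus and a node: $a=i\alpha_1$, with $\alpha_1>0$, and $b>0$.
\end{enumerate}
Consider the equation
\begin{equation}\label{eq:ode}
g''(\xi)=s^2V(\xi)g(\xi),\qquad V(\xi)=a^2+b^2+2ab\coth(2ab\xi).
\end{equation}
The function $V$ is real and decreasing (up to its first pole in case (M)), and $\xi V(\xi)\to1$ at $0$. By \eqref{eq:ass}, there is a smallest $\xi_*>0$ such that $V(\xi_*)=c^2$. With $m=s/(2a)$ and $m'=s/(2b)$, the hypergeometric equation shows that
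\[
G(\xi)=\frac{\Gamma(1+m)\Gamma(1+m')}{\Gamma(1+m+m')}\,e^{-s(a+b)\xi}\,
{}_2F_1\big(m,m';1+m+m';e^{-4ab\xi}\big)
\]
solves \eqref{eq:ode}. Thus $\Omega=-G'/(sG)$ solves $\Omega'=s(\Omega^2-V)$.

\begin{prop}\label{prop:formula}
If $ab\neq0$, then $G(\xi_*)\neq0$ and $\chi(\beta)=\Re\Omega(\xi_*)-\tau$.
\end{prop}

\begin{proof}
The matrix $M_i$ induces a vector field $p_i(z)\partial_z$ on the projective line, where $z=x_1/x_2$. After a change of basis both polynomials $p_i$ have degree two. Take an invariant probability measure of the projective process, and let $\mu_i$ be the law of $z$ given $I=i$. For $\Im\zeta>0$, set
\[
h_i(\zeta)=\int\frac{\mu_i(dz)}{z-\zeta},\qquad u_i=p_ih_i+\tfrac12p_i'.
\]
Invariance, tested on $1/(z-\zeta)$ in each of the two states, gives $u_0'=s(h_1-h_0)=-u_1'$. Hence $u_0+u_1$ is a constant $\Omega_*$. Along the flow of $M_i$, the derivative of $\log(x_1-\zeta x_2)$ is $p_i(\zeta)/(z-\zeta)+p_i'(\zeta)/2$. Therefore $\chi+\tau=\Re\Omega_*$. With $\phi=\exp\big(s\int(1/p_0+1/p_1)\big)$, the equation for $u_0$ reads
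\begin{equation}\label{eq:exact}
d(\phi u_0)=s\phi\Big(\Omega_*\frac{d\zeta}{p_1}+\frac12\,d\log\frac{p_0}{p_1}\Big).
\end{equation}

Let $z_i$ be the zero of $p_i$ in the upper half-plane or, if the zeros are real, the one where $p_i'>0$. Choose the signs of $a$ and $b$ for the moment so that $2a=p_0'(z_0)$ and $2b=p_1'(z_1)$. There is a M\"obius coordinate $t$, equal to $0$ at $z_0$ and to $1$ at $z_1$, in which
\[
p_0=2at,\qquad p_1=-2b\frac{(1-t)(1-wt)}{1-w},\qquad \phi=t^m\Big(\frac{1-t}{1-wt}\Big)^{m'}.
\]
The discriminant of $p_0+p_1$ gives $c^2=a^2+b^2+2ab(1+w)/(1-w)$. For two foci, the upper half-plane is a disc centered at $t=0$ and $0<w<1$, so $c^2>0$ forces $ab>0$. Up to complex conjugation, $a$ and $b$ are therefore as in (N), (F) or (M), and $w=e^{-4ab\xi_*}$.

We integrate \eqref{eq:exact} from $z_0$ to $z_1$ in the upper half-plane. At a real endpoint, $\phi$ tends to $0$ and $u_0=\Omega_*-u_1$ is nontangentially bounded. At a nonreal endpoint, $u_0$ is holomorphic and the exponent of $\phi$ is nonzero and imaginary; there we take finite parts. So no boundary term appears. Let
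\[
\mathcal J(w)=\int_0^1\phi\,\frac{dt}t=\mathrm B(m,m'+1)\,{}_2F_1(m,m';1+m+m';w).
\]
We have $\int\phi/p_1=-\mathcal J/(2a)$ and $\frac12(\log(p_0/p_1))'=\frac1{2t}-\frac b{p_1}+\frac w{1-wt}$. We get
\[
(\Omega_*-a-b)\,\mathcal J=\frac{4ab}s\,w\mathcal J'.
\]
Since $\mathcal J$ and $\mathcal J'$ cannot both vanish, $\mathcal J\neq0$ and $\Omega_*=\Omega(\xi_*)$.
\end{proof}

The number $\chi+\tau$ is the top exponent of a cocycle with determinant one, so it is nonnegative. Since $M_0$ and $M_1$ do not commute, small conjugations of $M_1$ move $c^2=a^2+b^2+\Tr(M_0M_1)$ in both directions. Hence
\begin{equation}\label{eq:pos}
\Re\Omega(\xi)\geq0\quad\text{for all $s>0$ and all $\xi$ in a fixed neighborhood of $\xi_*$.}
\end{equation}

Let $L_0$ and $K$ be the solutions of \eqref{eq:ode} such that
\[
L_0=1+s^2\xi\log\xi+o(\xi),\qquad K=\pi s^2\xi+o(\xi)\qquad(\xi\to0).
\]
These solutions and their derivatives are even entire functions of $s$, of exponential type and real for real $s^2$. Their Wronskian $L_0K'-L_0'K$ is $\pi s^2$. The expansion of ${}_2F_1$ at $1$ \cite[15.3.11]{AS} gives
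\begin{equation}\label{eq:G}
G=L_0+\frac{j_a+j_b}\pi K,\qquad
j_a(s)=\log(2a)+\frac{\Gamma'}\Gamma\Big(1+\frac s{2a}\Big)-\frac as+\gamma_E-\frac12,
\end{equation}
where $\gamma_E$ is Euler's constant.

\subsection{Complex jump rates}\label{sec:complex}

Here we consider case (M), and case (F) with $\alpha_1>\alpha_2$. Unless otherwise stated, solutions of \eqref{eq:ode} are evaluated at $\xi_*$ and seen as functions of $s$, but a prime on a solution still means $\partial_\xi$. For a solution $g$ and a real $\sigma$, we write
\[
g^\sigma=-g'/s-\sigma g.
\]
The closed quadrant $\{\Re s\geq0,\ \Im s\geq0\}$ is denoted by $\dH$.

Let $\ell(\xi)=\int_0^\xi\sqrt V$, $T_0=2\ell(\xi_*)$, $T_1=\pi/\alpha_1$ and, in case (F), $T_2=\pi/\alpha_2$. Since $-V'=(V-(a+b)^2)(V-(a-b)^2)$,
\[
T_0=\int_c^\infty\frac{4x^2\,dx}{(x^2-(a+b)^2)(x^2-(a-b)^2)}.
\]
The same integral over $(0,\infty)$ equals $T_1$, so $T_0<T_1$. Set
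\[
q_j=e^{-sT_j},\qquad n_j=\frac{q_j}{1-q_j}\quad(j=1,2),\qquad \Sigma=n_1+n_2,
\]
with $q_2=n_2=0$ in case (M). The reflection formula for $\Gamma$ gives $\Im j_{\pm i\alpha}(s)=\mp\pi/(e^{\pi s/\alpha}-1)$ for real $s$. Hence
\[
G=L-i(n_1-n_2)K,
\]
where the solution $L$ is meromorphic in $s$ and real for real $s$. In case (F), $L$ is even. In case (M), the reflection formula gives
\begin{equation}\label{eq:Lodd}
L(-s)=L(s)+\cot\Big(\frac{\pi s}{2b}\Big)K(s).
\end{equation}
We introduce two more solutions,
\[
H_1=L-i\Sigma K,\qquad H_2=L-i(2+\Sigma)K.
\]
Thus $H_1=L_0+\zeta_1K/\pi$, where $\zeta_1=j_{i\alpha_1}+j_{i\alpha_2}$ in case (F) and $\zeta_1=j_{i\alpha_1}+j_b$ in case (M). The functions $H_j$ and $H_j^\sigma$ are holomorphic on the closed upper half-plane, except for simple poles at $-2b,-4b,\dots$ in case (M). At $s=0$ we have $H_j=1$, and $H_j^0$ is $i(\alpha_1+\alpha_2)$ or $b+i\alpha_1$. Using $n_j(-s)=-1-n_j(s)$ for each nonzero $n_j$, we find
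\begin{equation}\label{eq:refl}
\overline{H_1(-\bar s)}=H_2(s)\ \text{ in case (F)},\qquad
\overline{H_1(-\bar s)}=\frac{H_2(s)-e^{i\pi s/b}H_1(s)}{1-e^{i\pi s/b}}\ \text{ in case (M)}.
\end{equation}

\begin{lem}\label{lem:wkb}
As $s\to\infty$ in $\dH$, uniformly for $\xi$ near $\xi_*$,
\[
H_1\sim\frac{\sqrt{\pi s}}{V^{1/4}}e^{-s\ell},\qquad
H_2\sim-i\frac{\sqrt{\pi s}}{V^{1/4}}e^{s\ell},\qquad
\frac{H_1^0}{H_1}\to\sqrt V,\qquad \frac{H_2^0}{H_2}\to-\sqrt V.
\]
Along any horizontal half-line of $\dH$, $s\,(c-\Omega(\xi_*))$ tends to $-V'(\xi_*)/(4c^2)>0$.
\end{lem}

\begin{proof}
By the Phragm\'en--Lindel\"of theorems, it is enough to prove the first assertion on the two boundary half-lines. Stirling's formula gives $\zeta_1=2\log s+2\gamma_E-1+o(1)$. If $z=s\sqrt\xi$ is kept fixed, then $H_1$ converges, with its derivative in $z$, to the Bessel function $2z\mathrm K_1(2z)$, and $H_2$ converges to the same function at $e^{-i\pi}z$. For large $|z|$ these limits are equivalent to $\sqrt{\pi z}\,e^{-2z}$ and $-i\sqrt{\pi z}\,e^{2z}$.

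Fix $\xi_1>\xi_*$ such that $V(\xi_1)>0$ and \eqref{eq:pos} holds at $\xi_1$, and fix a large $\rho$. On $[\rho^2/|s|^2,\xi_1]$, the Liouville--Green theorem \cite[Chapter 6]{Olver} provides solutions with
\[
W_\pm=V^{-1/4}e^{\pm s\ell}(1+O(1/\rho)),\qquad W_\pm'=\pm s\sqrt V\,W_\pm(1+O(1/\rho)).
\]
We match at the left endpoint, and let $s\to\infty$ and then $\rho\to\infty$. This gives the result except for $H_1$ on the real axis, where the growing component must be controlled. There, write $G=c_-W_-+c_+W_+$. By \eqref{eq:pos}, $|c_+W_+|\leq2|c_-W_-|$ at $\xi_1$, so $c_+W_+$ is negligible near $\xi_*$. The difference $G-H_1=2in_2K$ is negligible too, since $T_0<T_2$ in case (F). This proves the first assertion.

On a horizontal half-line we now have $\Omega\to\sqrt V$ near $\xi_*$. The function $\delta=s(\sqrt V-\Omega)$ solves $\delta'=s(\sqrt V)'+s(\sqrt V+\Omega)\delta$. Solving this equation backward from a point on the right of $\xi_*$ gives the last assertion.
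\end{proof}

Set
\[
U=e^{sT_0/2}H_1,\qquad Y=\frac{H_2}{H_1},\qquad Y_\sigma=\frac{H_2^\sigma}{H_1^\sigma},\qquad \kappa=\frac{K'}{sK}.
\]

\begin{lem}\label{lem:signs}
\begin{enumerate}
\item For $s>0$, the functions $K$, $L$ and $L^0$ are positive, $\kappa>c$, and $\kappa$ decreases with $s$.
\item For $|\sigma|\leq c$, $-U/s$ and $U^\sigma$ are Pick functions with no zero on the closed upper half-plane.
\item Let $0<\sigma<c$. On the positive imaginary axis, $|Y|\leq1$ and $|Y_{-\sigma}|<1$. In case (F) we also have $|Y_\sigma|>1$ there.
\end{enumerate}
\end{lem}

\begin{proof}
1. The solution $K$ is convex and $K'^2-s^2VK^2$ increases with $\xi$. So $K>0$ and $\kappa>c$. Moreover $\kappa$ is the minimum of $\int_0^{s\xi_*}\big(g'(t)^2+V(\xi_*-t/s)g(t)^2\big)dt$ under the constraints $g(0)=1$ and $g(s\xi_*)=0$, and this minimum decreases with $s$. By \eqref{eq:pos},
\[
LL^0=|G|^2\Re\Omega+(n_1-n_2)^2\kappa K^2>0,
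\]
and $L=1$ at $s=0$.

2. For $y>0$, we have $\Im H_1^\sigma(y)=\Sigma K(\kappa+\sigma)$. At $-y$ the imaginary part is $K(\kappa-\sigma)$, multiplied by $2+\Sigma$ in case (F) and by $1+n_1$ in case (M), all evaluated at $y$. By \eqref{eq:Lodd}, the poles have negative residues. By Lemma~\ref{lem:wkb} and \eqref{eq:refl}, $U^\sigma=O(|s|^{1/2})$ on large half-circles that stay away from the poles. The Phragm\'en--Lindel\"of principle gives $\Im U^\sigma>0$. The proof for $-U/s$ is the same.

3. Since $Y=1-2iK/H_1$, we have $|Y|\leq1$ if and only if $\Im(H_1/K)\geq1$, and similarly for $Y_\sigma$. On the imaginary axis,
\[
\Im\frac{H_1}K=\frac{\Im\zeta_1}\pi,\qquad
\Im\frac{H_1^{\sigma}}{K^{\sigma}}=\frac{\Im\zeta_1}\pi-\frac{\pi\sigma|s|}{|K^\sigma|^2}.
\]
There, $\Im j_{i\alpha}=\pi/2$ and $\Im j_b=\frac\pi2\coth(\pi|s|/2b)>\pi/2$.
\end{proof}

On the positive axis, define $\Lambda=L/K$ and
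\begin{equation}\label{eq:Lambda}
\Lambda_\sigma=-\frac{L^\sigma}{K^\sigma}=\Lambda\,\frac{L^0/L-\sigma}{\kappa+\sigma},\qquad\text{so that}\qquad
Y=\frac{\Lambda-i(2+\Sigma)}{\Lambda-i\Sigma},\quad
Y_\sigma=\frac{\Lambda_\sigma+i(2+\Sigma)}{\Lambda_\sigma+i\Sigma}.
\end{equation}
For $|\sigma|<c$, Lemma~\ref{lem:wkb} gives
\begin{equation}\label{eq:asym}
\Lambda\sim2e^{-sT_0},\quad \Lambda_\sigma\sim\frac{c-\sigma}{c+\sigma}\Lambda,\qquad
Y\sim-ie^{sT_0},\quad Y_\sigma\sim i\,\frac{c+\sigma}{c-\sigma}\,e^{sT_0}.
\end{equation}
The first two equivalents hold on the positive axis, and the last two hold in $\dH$. We will also use
\[
P=\Lambda\Lambda_{-\tau},\qquad D=\Lambda-\Lambda_{-\tau},\qquad k=-KK^{-\tau}=K^2(\kappa-\tau),
\]
\[
Q=(2+\Sigma)(n_1-n_2)=(1+n_1)^2-(1+n_2)^2.
\]
The functions $P$, $k$ and $Q$ are positive.

Finally, let $\cE[g,h]=\frac12(gh^\tau+g^\tau h)$. By Proposition~\ref{prop:formula}, for $s>0$,
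\begin{equation}\label{eq:E}
E(s):=(1-q_1)(1-q_2)|G|^2\chi=(1-q_1)(1-q_2)\big(LL^\tau+(n_1-n_2)^2KK^\tau\big).
\end{equation}
Since $(1-q_2)G=H_1-q_2H_2$ and $(1-q_1)\bar G=H_1-q_1H_2$, we also have
\begin{equation}\label{eq:four}
E=\cE[H_1,H_1]-q_1\cE[H_1,H_2]-q_2\cE[H_1,H_2]+q_1q_2\cE[H_2,H_2].
\end{equation}
So $E$ is meromorphic in the plane, and it is holomorphic and $O(|s|e^{-T_0\Re s})$ on $\{\Re s\geq0\}$. We have to count its positive zeros.

\subsection{Two foci}\label{sec:foci}

We prove that $E$ has at most three positive zeros in case (F) with $\alpha_1>\alpha_2$. The following lemma is proved in Section~\ref{sec:keyF}.

\begin{lem}\label{lem:F}
In this case, $\Lambda_\sigma<\Lambda$ for $0<\sigma<c$, and hence $\Lambda_0\leq\Lambda$. Moreover there is $y_Q\in[0,\infty]$ such that $\Lambda(y)^2<Q(y)$ if and only if $y>y_Q$.
\end{lem}

Let $J$ be the set of $y>y_Q$ such that $D(y')\geq0$ for some $y'\geq y$. It is an interval, possibly empty, and it is bounded by \eqref{eq:asym}.

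\paragraph{An estimate on $J$.} We claim that
\begin{equation}\label{eq:onJ}
P<(2+\Sigma)^2\quad\text{on }J.
\end{equation}
By \eqref{eq:Lambda}, $D\geq0$ implies $\kappa\geq2\tau$. As $\kappa$ decreases, $\kappa\geq2\tau$ on $J$. The inequality $\Lambda_0\leq\Lambda$ means that $L^0/L\leq\kappa$. So $\Lambda_{-\tau}\leq3\Lambda$ and $P<3Q$ on $J$. This gives \eqref{eq:onJ} when $n_1\leq1+2n_2$.

Suppose now that $n_1>1+2n_2$ at some point $y$, and set $t=yT_1$. Then $t<\log2$ and $\alpha_2<\alpha_1/2$. Since $V(\xi_*)>0$,
\[
\xi_*<\frac{\operatorname{artanh}(\alpha_2/\alpha_1)}{\alpha_1\alpha_2}\leq\frac{\log3}{\alpha_1^2},
\qquad\text{so}\qquad \eta:=y^2\xi_*\leq0.112\,t^2\leq0.054.
\]
From $V\leq1/\xi$ and $K\leq\xi K'$ we get $K''\leq y^2K'$, and so $K'\leq\pi y^2e^\eta$. The Wronskian gives $\pi y^2=KK'(\Lambda+\Lambda_0)\leq2\Lambda KK'$. Therefore
\[
\Lambda\geq\frac{e^{-2\eta}}{2\pi\eta}\geq\frac{1.27}{t^2}>\frac{\sqrt3}t>\sqrt3\,n_1\geq\sqrt Q.
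\]
Thus $y\notin J$, and \eqref{eq:onJ} is proved.

\paragraph{The multiplier.} Define
\[
\theta(y)=\frac{P-Q}{(1+n_2)D}\quad\text{if $y\in J$ and $P>Q$, or if $y\notin J$ and $P<Q$,}
\]
and $\theta(y)=0$ otherwise. Suppose that the formula is used at $y$. If $y\in J$ or $y\leq y_Q$, then $Q$ lies between $P$ and $\Lambda^2$, so $D\neq0$ and $|\theta|\leq\Lambda$. Otherwise $D<0$ and $\theta>0$. Near $0$ we have $P\geq Cy^{-3}$ with $C>0$ and $Q=O(y^{-2})$, so $\theta=0$ by \eqref{eq:onJ}. At infinity, $\theta$ is exponentially small by \eqref{eq:asym}. In particular $\theta$ is bounded below.

Let $N=\cO_{\arccot\theta}$. At almost every point $-y$, its boundary value is a positive multiple of $\theta(y)+i$. We have $N=O(|s|^{1/2})$ near $0$, on $\{\Re s\geq0\}$ and on $\{\Im s\geq1\}$. On the upper half-plane, $N$ takes its values in a sector of opening less than $\pi$. So $N/(s+i)^2$ belongs to the Hardy space $H^1$, and contours can be pushed onto the negative axis.

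By Laplace inversion, $NE/s^3$ is the Laplace transform of the continuous function
\begin{equation}\label{eq:f}
f(T)=\frac1\pi\Im\int_0^{i\infty}e^{sT}N(s)E(s)\frac{ds}{s^3}.
\end{equation}
This function vanishes for $T\leq T_0$. It tends to $0$ at infinity, because the integral converges absolutely.

\paragraph{Four intervals.} Set $T_3=T_1+T_2-T_0$ and $T_4=\infty$. By Lemma~\ref{lem:wkb} and \eqref{eq:refl}, the four terms of \eqref{eq:four} are $O(1+|s|)\,|e^{-sT_j}|$ on the upper half-plane, with $j=0,1,2,3$ respectively. For $1\leq j\leq4$, let $S_j$ be the sum of the first $j$ terms, and let $T\in(T_{j-1},T_j)$.

In \eqref{eq:f}, replace the half-line $[i,i\infty)$ by $i-\dR_+$ for $S_j$, and by $i+\dR_+$ for $E-S_j$. Differentiate $p$ times, and push the contours onto the real axis. Since $E$ is real there, we obtain
\begin{equation}\label{eq:rep}
\pi f^{(p)}(T)=(-1)^p\int_0^\infty e^{-yT}\Im(NS_j)(-y)\,y^{p-3}dy-\int_0^\infty e^{yT}N(y)\Im S_j(y)\,y^{p-3}dy.
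\end{equation}
This holds for $p=2$. It holds for $p=1$ if $j\in\{2,4\}$, because then $S_j(0)=0$.

On the positive axis, Lemma~\ref{lem:F} shows that $\mathsf e:=-KK^\tau(\Lambda-\Lambda_\tau)$ is positive, and
\[
\Im S_1=\Sigma\,\mathsf e,\qquad \Im S_2=\frac{n_2}{1+n_1}\,\mathsf e,\qquad \Im S_3=-q_1q_2(2+\Sigma)\,\mathsf e,\qquad \Im S_4=0.
\]
In the next formulas, the right-hand sides are evaluated at $y>0$. For real constants $r$ and $r'$,
\[
\cE[L+irK,L+ir'K](-y)=k\Big(-P-rr'+\frac i2(r+r')D\Big).
\]
At $-y$, the solutions $H_1$ and $H_2$ correspond to $r=2+\Sigma$ and $r=\Sigma$, and $q_j$ becomes $(1+n_j)/n_j$. Hence
\begin{align*}
S_1(-y)&=k\big(-P-(2+\Sigma)^2+i(2+\Sigma)D\big),\\
S_2(-y)&=\frac k{n_1}\big(P-Q-i(1+n_2)D\big),\\
S_3(-y)&=\frac k{n_1n_2}\big((n_1-n_2)^2-P+(1+n_1)(1+n_2)(P+\Sigma^2-i\Sigma D)\big),\\
S_4(-y)&=\frac k{n_1n_2}\big((n_1-n_2)^2-P\big)=-\frac{|G|^2(\Re\Omega+\tau)}{n_1n_2}.
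\end{align*}
The sign of $\Im(NS_j)(-y)$ is that of $\phi_j=\Re S_j(-y)+\theta\Im S_j(-y)$. By \eqref{eq:pos}, $\phi_4<0$. By the choice of $\theta$, $\phi_2\leq0$ on $J$ and $\phi_2\geq0$ outside $J$. If $\theta D\leq0$, then clearly $\phi_1<0<\phi_3$. If $\theta D>0$, then $y\in J$ and
\[
\phi_1=\frac{(1+n_1)k}{1+n_2}\big(P-(2+\Sigma)^2\big),\qquad
\phi_3=\frac{n_1k}{n_2}\big((2+\Sigma)^2-P\big).
\]
So $\phi_1<0<\phi_3$ again, by \eqref{eq:onJ}.

\paragraph{Conclusion.} By \eqref{eq:rep}, $f$ is concave on $(T_0,T_1)$, convex on $(T_2,T_3)$ and increasing on $(T_3,\infty)$. On $(T_1,T_2)$ we have $f'(T)=\int_\dR e^{-xT}\phi(x)\,dx$, where $\phi\geq0$ on $J$ and $\phi\leq0$ outside $J$. If $J$ is empty, then $f'\leq0$ there. If not, then for $T'<T<T''$ there are $c',c''>0$ such that $e^{-xT}-c'e^{-xT'}-c''e^{-xT''}$ is nonnegative exactly on $\bar J$. Then $f'(T)\geq c'f'(T')+c''f'(T'')$, so $\{f'>0\}\cap(T_1,T_2)$ is an interval.

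It follows that $[T_0,\infty)$ splits into five consecutive intervals, possibly empty, on which $f$ is alternately nondecreasing and nonincreasing. Since $f(T_0)=f(\infty)=0$, the function $f$ changes sign at most three times. By Descartes' rule, $E$ has at most three positive zeros.

\subsection{A focus and a node}\label{sec:mixed}

We now prove the same bound in case (M). The following lemma is proved in Section~\ref{sec:keyM}.

\begin{lem}\label{lem:M}
In case (M), $\Lambda_0\leq\Lambda$. Moreover there is $y_P\in[0,\infty]$ such that $P\geq Q$ on $(0,y_P)$ and $P\leq Q$ on $(y_P,\infty)$.
\end{lem}

This time we take
\[
N(s)=\frac{\Gamma(\frac32+\frac s{2b})}{\Gamma(1+\frac s{2b})},\qquad \Phi=\frac{NE}{s^2},\qquad
f(T)=\frac1{2\pi i}\int_{\Re s=b}e^{sT}\Phi(s)\frac{ds}s.
\]
The function $f$ is continuous and vanishes for $T\leq T_0$, and its Laplace transform on $\{\Re s>0\}$ is $NE/s^3$. We show that, on each of the intervals $[T_0,T_1]$ and $[T_1,\infty)$, $f$ is first nondecreasing and then nonincreasing, one of the two parts being possibly empty. Then $f$ changes sign at most three times, and Descartes' rule concludes. For $y>0$ we write $x=y/(2b)$.

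\paragraph{First region: $T>T_1$.} By \eqref{eq:Lodd} and \eqref{eq:E},
\[
E(-y)=-\frac k{n_1}\Big(\frac1{\sin^2\pi x}+D\cot\pi x+Q-P\Big).
\]
This is an identity between meromorphic functions of $y$. Accordingly $\Phi=\Phi_2-\Phi_1$, where
\begin{align*}
\Phi_1(-y)&=\frac{N(-y)\,k}{y^2n_1\sin^2\pi x}
=C\,\frac k{y^3}\;\frac{e^{yT_1}-1}y\;\Gamma(1+x)^2\,\Gamma(1-x)\,\Gamma(\tfrac32-x),\qquad C>0,\\
\Phi_2(-y)&=\frac{\Gamma(x)}{y^2\,\Gamma(x-\frac12)}\Big(\frac{kD}{n_1}+\frac{k(Q-P)}{n_1}\tan\pi x\Big).
\end{align*}

Call \emph{moment function} a function $y\mapsto\int e^{yt}\mu(dt)$, where $\mu$ is a positive measure on $\dR$. Let us check that $k/y^3$ is one. Let $g$ solve \eqref{eq:ode} for $s=y$, with $g(\varepsilon)=0$ and $g'(\varepsilon)=1$. Then $Z_\pm=g'\pm y\sqrt Vg$ satisfy
\[
Z_\pm'=\pm y\sqrt VZ_\pm+\frac{|V'|}{4V}(Z_\mp-Z_\pm),\qquad Z_\pm(\varepsilon)=1.
\]
By the Feynman--Kac formula for a two-state chain, $Z_\pm$ are moment functions of probability measures on $[-\ell,\ell]$. At $\xi_*$, $g'-\tau yg$ is a convex combination of $Z_+$ and $Z_-$, and $g$ is the integral of $(Z_++Z_-)/2$. Letting $\varepsilon\to0$, we see that $k/y^3=\pi^2\lim g\,(g'-\tau yg)$ is a moment function.

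For $|y|<2b$, all the other factors of $\Phi_1(-y)$ are moment functions, and so is $(1-x)\Gamma(1-x)=\Gamma(2-x)$. Hence $\Phi_1$ is the bilateral Laplace transform, on $\{|\Re s|<2b\}$, of a smooth function $h$ such that
\begin{equation}\label{eq:h}
h\geq0\qquad\text{and}\qquad h'+2bh\geq0.
\end{equation}

We turn to $\Phi_2$. With $W=H_1K^{-\tau}+H_1^{-\tau}K$, the relation $L=H_1+in_1K$ gives
\[
\frac{kD}{n_1}=2ik-\frac W{n_1},\qquad \frac{k(Q-P)}{n_1}=2k-iW-\frac{H_1H_1^{-\tau}}{n_1}.
\]
By Lemma~\ref{lem:wkb} and reflection in the real axis, both functions are holomorphic and $O(1+|y|)\,e^{T_1\Re y}$ on $\{\Re y\geq0\}$. For $T>T_1$ we can therefore close the contour for $\Phi_2$ on the left, along the circles $|x|=j+1/4$. The poles of $\Phi_2$ are $s=0$, with residue $N(0)T_1(b-\tau)<0$, and the points $-y_j=-(2j+1)b$ for $j\geq1$. We get
\begin{equation}\label{eq:series}
f'(T)=-h(T)-C_0+\sum_{j\geq1}C_j\,(Q-P)(y_j)\,e^{-y_jT},\qquad\text{with all }C_j>0.
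\end{equation}
If $y_P=\infty$, then $f'<0$. Otherwise set $y_*=\max(y_P,2b)$. By \eqref{eq:h} and Lemma~\ref{lem:M}, each term of $e^{y_*T}f'(T)$ is nonincreasing. This proves the claim on $[T_1,\infty)$.

\paragraph{Second region: $T_0<T<T_1$.} Let $d=T_1-T_0$. For a real Radon measure $\mu$ on $[0,d)$, write $\Psi\simeq\mu$ if, for every $d'<d$,
\[
\Psi(s)=\int_{[0,d']}e^{-st}\mu(dt)+O(e^{-d'\Re s})\qquad\text{as $s\to\infty$ on $i+\dR_+$.}
\]
This determines $\mu$, since the decay of a Laplace transform determines the left end of the support. Products correspond to convolutions. By \eqref{eq:four},
\begin{equation}\label{eq:germ}
s^{-3}N\,UU^\tau\simeq f(T_0+t)\,dt.
\end{equation}
If $\rho$ is a positive measure on $(0,\infty)$ with finite exponential moments of all orders less than $d$, then
\begin{equation}\label{eq:cauchy}
\int\frac{\rho(dr)}{s-r}\simeq\Big(\int e^{rt}\rho(dr)\Big)dt\geq0.
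\end{equation}
Let $\Pi$ be a Pick function whose Nevanlinna measure, restricted to $(0,\infty)$, is such a measure $\rho$. Then
\[
\Pi(s)=C+m_0s+\int_{[0,\infty)}\Big(\frac1{1+y}-\frac1{s+y}\Big)\rho_-(dy)-\int\frac{\rho(dr)}{s-r},
\]
with $m_0\geq0$ and $\rho_-\geq0$. Inverting term by term gives two facts.
\begin{enumerate}
\item[(a)] $\Pi/s\simeq m_0\delta_0+g(t)\,dt$, where $g$ is nonincreasing.
\item[(b)] If $\Pi\to0$ on $i+\dR_+$, then $-\Pi\simeq$ a positive measure.
\end{enumerate}
The imaginary parts of $U^c$ and $UU^0$ on the positive axis are $O(ye^{-yd})$ at infinity. Moreover $U^c=U(\Omega-c)\to0$ by Lemma~\ref{lem:wkb}. So (b) applies to $U^c$.

The arguments of $U$ and $U^0$ at $-y$ are
\[
\vartheta=\arccot\frac{\cot\pi x+\Lambda}{1+n_1},\qquad \vartheta_0=\arccot\frac{\cot\pi x-\Lambda_0}{1+n_1}.
\]
Define
\[
\varphi(y)=\begin{cases}
\vartheta&\text{if }0<x<\frac12,\\
\min(\pi,\vartheta+\vartheta_0)&\text{if }j-\frac12<x<j\text{ for an integer }j\geq1,\\
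0&\text{if }j<x<j+\frac12\text{ for an integer }j\geq1.
\end{cases}
\]
This choice has three properties.

First, $\mathcal S=N\cO_\varphi/s$ is a Stieltjes function. Indeed $N/s$ is a positive multiple of $\cO_{-\pi\mathbf 1_A}$, where $A$ is the set of $y$ covered by the first two lines above.

Second, $\Pi=\cO_{-\varphi}UU^0$ is a Pick function. Its argument is a bounded harmonic function, so we only need to check that its boundary values lie in $[0,\pi]$. On the positive axis the value is $\arccot(\Lambda_0/n_1)-\arccot(\Lambda/n_1)$, which is nonnegative by Lemma~\ref{lem:M}. On the negative axis it is $\vartheta+\vartheta_0-\varphi$. Only the third line needs an argument, and there $\vartheta+\vartheta_0\leq\pi$ because $2\cot\pi x+\Lambda-\Lambda_0\geq0$.

Third, $\cO_{-\varphi}U\simeq$ a positive measure. Indeed, comparing arguments gives
\[
\cO_{-\varphi}U=C\,\cO_{\vartheta-\varphi}\,\exp\Big(\frac1\pi\int_0^\infty\frac{\arctan(n_1/\Lambda)(r)}{s-r}\,dr\Big),\qquad C>0.
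\]
By \eqref{eq:asym} and \eqref{eq:cauchy}, the exponential corresponds to a positive measure. Now let $\vartheta_*=\arccot\big(|\cot\pi x|/(1+n_1)\big)$. Since $\Lambda$ and $\Lambda_0$ are positive, $\varphi-\vartheta\geq\vartheta_*$ in the second line and $\varphi-\vartheta\geq-\vartheta_*$ in the third. Since $n_1$ decreases, $\vartheta_*(2bj-r)\geq\vartheta_*(2bj+r)$ for $0<r<b$. So $\Theta(y)=\int_0^y(\varphi-\vartheta)$ is nonnegative, and
\[
-\frac d{ds}\log\cO_{\vartheta-\varphi}=\frac2\pi\int_0^\infty\frac{\Theta(y)}{(s+y)^3}\,dy
\]
is completely monotone. Hence $\cO_{\vartheta-\varphi}$ is completely monotone, which proves the third property.

Since $U^\tau=(1-\tau/c)U^0+(\tau/c)U^c$, we have
\[
s^{-3}N\,UU^\tau=\frac{\mathcal S}s\left[\Big(1-\frac\tau c\Big)\frac\Pi s-\frac\tau c\,\frac{(\cO_{-\varphi}U)(-U^c)}s\right].
\]
By (a), (b) and the properties above, the bracket corresponds to $m_0\delta_0+g(t)dt$, with $m_0\geq0$ and $g$ nonincreasing. The factor $\mathcal S/s$ is the Laplace transform of a positive, nondecreasing, concave function $\cK$, which we extend by $0$ to $t<0$. By \eqref{eq:germ},
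\[
\frac{f'(T_0+t)}{\cK(t)}=m_0\frac{\cK'(t)}{\cK(t)}+\frac1{\cK(t)}\int_{[0,t]}g(t-r)\,d\cK(r).
\]
The first term is nonincreasing. The second is constant if $g$ is constant. If $g=\mathbf 1_{(0,t_0)}$, it equals $1-\cK(t-t_0)/\cK(t)$, which is nonincreasing because $\cK$ is log-concave. By superposition, it is nonincreasing for every nonincreasing $g$. This proves the claim on $[T_0,T_1]$.

\subsection{At most three zeros}\label{sec:end}

Call a system \emph{generic} if it belongs to case (N), to case (M), or to case (F) with $\alpha_1>\alpha_2$. For such a system, $\chi$ has at most three zeros. In case (N) this follows from Section~\ref{sec:mono}, and the other cases have just been treated.

Generic systems are dense, and Assumption~\ref{ass} is an open condition. Moreover $\chi(\beta)$ is continuous in $(A_0,A_1,\lambda,\beta)$. Indeed it is the integral of a continuous function against any invariant measure of the angular process \cite{BLMZ}, and weak limits of invariant measures are invariant. Hence $\chi$ changes sign at most three times for every system satisfying Assumption~\ref{ass}.

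The zeros of $\chi$ are always isolated. Indeed $|G|^2\chi=\Re(G^\tau\bar G)$, where $G$ and $G^\tau$ are analytic in $s>0$ and $G\to1$ as $s\to0$. This identity persists when $ab=0$: let the vanishing eigenvalues tend to $0$ through positive values in \eqref{eq:G}, and note that $j_a\to\log s+\gamma_E-\frac12$ as $a\downarrow0$.

Let $\nu_0\geq1$ be the number of sign changes of $\chi$. Let $\nu_+$ and $\nu_-$ be the numbers of zeros that are local minima and local maxima. Adding $\varepsilon\,\mathrm{Id}$ to both matrices adds $\varepsilon$ to $\chi$. Taking a small $\varepsilon$ of either sign gives $\nu_0+2\nu_\pm\leq3$. Hence $\nu_0+\nu_++\nu_-\leq3$, which is the first assertion of Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:F}}\label{sec:keyF}

The values of $Y$ and $Y_\sigma$ on the positive axis lie on explicit circles. The next lemma turns such a constraint into a differential inequality. In this section, primes denote derivatives in $s$ or $y$.

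\begin{lem}\label{lem:hopf}
Let $g$ be holomorphic near $\dH$, with $g=O(1+|s|)$ and with $\Re g\leq0$ on the imaginary axis. Let $|\psi|<\pi/2$, and assume that $-\Im(e^{-i\psi}g(y))\leq c_0+c_1y$ for all $y>0$. At any $y>0$ where equality holds,
\[
\Re\big(yg'(y)-g(y)\big)\geq\frac{2\psi}{\pi\sin\psi}\big(c_1y-\sin\psi\,\Re g(y)\big),
\]
where $\psi/\sin\psi=1$ if $\psi=0$.
\end{lem}

\begin{proof}
Let $g_0=c_1s/\sin\psi-ic_0/\cos\psi$ if $\psi\neq0$, and $g_0=\frac2\pi c_1s\log(-is)-ic_0$ if $\psi=0$. The function $e^{-i\psi}s^{2\psi/\pi-1}(g-g_0)$ has nonnegative imaginary part on both boundary half-lines. It is $o(|s|^2)$ at infinity and $o(|s|^{-2})$ at $0$. By the Phragm\'en--Lindel\"of principle, its imaginary part is nonnegative on $\dH$. This imaginary part vanishes at $y$, so the derivative of the function at $y$ is real and nonnegative. Multiply this derivative by $e^{i\psi}$ and take the real part.
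\end{proof}

By Lemma~\ref{lem:signs} and \eqref{eq:refl}, $Y$ and $Y_\sigma$ have neither zeros nor poles in $\dH$. Their logarithms, normalized to vanish at $0$, are $O(|s|)$ by \eqref{eq:asym}. On the positive axis, write $\log Y=u-iv$ and $\log Y_\sigma=\tilde u+i\tilde v$. Let $\mathsf t=1/(1+\Sigma)=\tanh l$. By \eqref{eq:Lambda}, both $(y,u,v)$ and $(y,\tilde u,\tilde v)$ lie on the boundary of
\[
\mathcal C=\big\{(y,u,v):\ y>0,\ |v|<\tfrac\pi2,\ \cosh u-\mathsf t(y)\sinh u\leq\cos v\big\}.
\]
Moreover $u>0$ and $v>0$. For fixed $y$, $u$ is a decreasing function of $\Lambda$, and $\tilde u$ is the same function of $|\Lambda_\sigma|$.

\paragraph{The set $\mathcal C$ is convex.} Define $\delta(x,v)\geq0$ by $\cosh\delta=\cosh x/\cos v$. Along a straight line, set $\mathsf q=\dot x^2/\cosh^2x+\dot v^2/\cos^2v$. Then
\[
\dot\delta\tanh\delta=\dot x\tanh x+\dot v\tan v,\qquad \ddot\delta\tanh\delta=\mathsf q-\dot\delta^2/\cosh^2\delta.
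\]
The Cauchy--Schwarz inequality gives $\dot\delta^2\tanh^2\delta\leq(\sinh^2x+\sin^2v)\,\mathsf q\leq\mathsf q\sinh^2\delta$. So $\delta$ is convex. The inequality defining $\mathcal C$ reads $\delta(u-l,v)\leq l$. It defines a convex set of triples $(l,u,v)$, whose sections increase with $l$. It remains to see that $l$ is concave in $y$.

We have $\coth l=\mathsf c=(\mathsf c_1+\mathsf c_2)/2$, where $\mathsf c_j=\coth(yT_j/2)$ satisfies $2\mathsf c_j'^2=\mathsf c_j''(\mathsf c_j-1/\mathsf c_j)$. By the Cauchy--Schwarz inequality and the concavity of $r-1/r$, we get $2\mathsf c'^2\leq\mathsf c''(\mathsf c-1/\mathsf c)$. This is equivalent to $l''\leq0$.

\paragraph{The function $u/y$ increases.} At a boundary point with $v>0$, the supporting half-space of $\mathcal C$ has the form $u\sin\psi+v\cos\psi\leq c_0+c_1y$, with $|\psi|<\pi/2$. Computing the normal vector shows that $c_1y-u\sin\psi$ has the sign of
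\[
B(y,u)=y\,\mathsf t'-u\,(1-\mathsf t\coth u).
\]
We claim that $B>0$ for $0<u\leq yT_1$. Since $\mathsf t'>0$, and since $u(1-\mathsf t\coth u)$ increases with $u$ where it is positive, it is enough to consider $u=yT_1$. There, $B\sinh(u)/y$ is the derivative of
\[
1-\cosh yT_1+\mathsf t\sinh yT_1=\frac{1-n_2/n_1}{2(1+n_1)(1+\Sigma)}.
\]
This derivative is positive, because $n_1$, $n_2$ and $n_2/n_1$ decrease. The claim follows.

By Lemma~\ref{lem:signs}, we can apply Lemma~\ref{lem:hopf} to $g=\log Y$. It gives $(u/y)'>0$ wherever $u/y\leq T_1$. In particular $u/y$ can only cross the level $T_1$ upward. Since $u/y\to T_0<T_1$, we conclude that
\begin{equation}\label{eq:uy}
u/y<T_1\quad\text{and}\quad(u/y)'>0\qquad\text{for all }y>0.
\end{equation}

\paragraph{Conclusion.} Suppose that $\Lambda_\sigma=\Lambda$ at some point $y$. Then $(\tilde u,\tilde v)=(u,v)$ there. Lemma~\ref{lem:hopf}, applied to $-\log Y_\sigma$ with the angle $-\psi$, gives $(\tilde u/y)'<0$. Hence $\tilde u'<u'$, that is, $\Lambda_\sigma'>\Lambda'$. So $\Lambda_\sigma-\Lambda$ can only vanish with a positive derivative. It is negative at infinity by \eqref{eq:asym}, and therefore it is negative everywhere.

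Next, $\Lambda^2<Q$ if and only if $u>u_*$, where
\[
e^{2u_*}=\frac{Q+(2+\Sigma)^2}{Q+\Sigma^2}=\frac{e^{2yT_1}}{1-r+r\,e^{yT_1}/(2-e^{-yT_1})},\qquad
r=\frac{1-n_2/n_1}{1+n_2/(2+n_1)}.
\]
The function $r$ increases with $y$ and takes its values in $(0,1)$. For fixed $r$, the last denominator in $e^{2u_*}$ is log-convex in $y$ and equals $1$ at $y=0$. It also increases with $r$. Hence $u_*/y$ is nonincreasing. With \eqref{eq:uy}, this proves Lemma~\ref{lem:F}.\qed

\subsection{Proof of Lemma~\ref{lem:M}}\label{sec:keyM}

\paragraph{The inequality $\Lambda_0\leq\Lambda$.} Fix $s>0$, and let $\xi$ vary. Since $|\Omega|^2/\kappa^2=(\Lambda_0^2+n_1^2)/(\Lambda^2+n_1^2)$, we have to show that $|\Omega(\xi_*)|\leq\kappa(\xi_*)$.

The function $G$ is holomorphic on the half-strip $\Delta=\{0<\Re\xi<\pi/(2\alpha_1b),\ \Im\xi\leq0\}$, and it decays exponentially as $\Im\xi\to-\infty$. It has no zero in $\Delta$. Indeed, if $G(\xi_1)=0$, then $g(t)=G(\xi_1-it)$ satisfies $\int_0^\infty|g'|^2=s^2\int_0^\infty V|g|^2$, whereas $\Im V>0$ in the interior of $\Delta$. On the real side of $\Delta$, the Wronskian gives $\Im\Omega=\pi sn_1/|G|^2>0$.

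The function $z(r)=\cot(2\alpha_1b(\xi_*-r))$ satisfies $\dot z=2\alpha_1b(1+z^2)$, and $z(0)>0$ because $c>b$. So $\xi_*<\pi/(4\alpha_1b)$, and all the Taylor coefficients of $r\mapsto V(\xi_*-r)$ at $0$ are nonnegative. Consequently
\begin{equation}\label{eq:major}
|V(\xi)|\leq V(\xi_*-r)\qquad\text{whenever }|\xi-\xi_*|\leq r<\xi_*.
\end{equation}

Suppose that $|\Omega(\xi_*)|>\kappa(\xi_*)$. Follow the unit speed path given by $\dot\xi=\bar\Omega/|\Omega|$ and $\xi(0)=\xi_*$. It moves downward whenever it is on the real axis. For $r\leq\xi_*$ it therefore stays in a compact subset of $\Delta$. The Riccati equations and \eqref{eq:major} give
\[
\frac d{dr}|\Omega(\xi(r))|\geq s\big(|\Omega|^2-V(\xi_*-r)\big),\qquad
\frac d{dr}\kappa(\xi_*-r)=s\big(\kappa^2-V(\xi_*-r)\big).
\]
So $|\Omega(\xi(r))|>\kappa(\xi_*-r)$ as long as the path is defined. The right-hand side blows up at $r=\xi_*$. The path must then meet a zero of $G$, which is a contradiction.

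\paragraph{The sign of $P-Q$.} Let $R=(2+n_1)/n_1=2e^{sT_1}-1$ and $F=YY_{-\tau}/R$. The function $F$ is holomorphic on $\dH$. On the positive axis, \eqref{eq:Lambda} shows that $\Re F>0$ and that
\[
\frac RY=\frac{Q/\Lambda+i(2+n_1)}{Q/\Lambda+in_1}.
\]
Compare this with the expression of $Y_{-\tau}$. We see that, on the positive axis, $|F|-1$ has the sign of $Q-P$, and that $|F|=1$ implies $F=1$.

On the positive imaginary axis, $|F|<1$ by Lemma~\ref{lem:signs}. The same holds in a punctured neighborhood of $0$ in $\dH$, since
\[
F(s)=1-\frac{2\pi(b+\tau)}{\alpha_1(b+\tau+i\alpha_1)}\,s+O(s^2).
\]
The functions $Y/R$ and $Y_{-\tau}/R$ are bounded on $\dH$, and their moduli are at most $1$ on its boundary. So $|Y|\leq|R|$ and $|Y_{-\tau}|\leq|R|$ on $\dH$.

We claim that, in the open quadrant, \emph{no component $\cW$ of $\{|F|\neq1\}$ is both bounded and at positive distance from the imaginary axis}. The boundary of such a component consists of finitely many real segments and of finitely many arcs on which $|F|=1$. On the segments, $|Y|>1=|e^{i\pi s/b}|$. On the arcs, $|Y|=|R/Y_{-\tau}|\geq1>|e^{i\pi s/b}|$. By \eqref{eq:refl} and Lemma~\ref{lem:signs}, $Y-e^{i\pi s/b}$ has no zero in the open quadrant. Rouch\'e's theorem shows that $Y$ has no zero in $\cW$. The same argument applies to $Y_{-\tau}$.

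The variation of $\arg F$ along $\partial\cW$ is therefore zero. The real segments contribute nothing, since $F$ goes from $1$ to $1$ in the right half-plane along each of them. But by the Cauchy--Riemann equations, $\arg F$ is strictly monotone along all the arcs, in the same direction. This contradiction proves the claim.

Suppose finally that $|F(y')|>1>|F(y'')|$ for some $0<y'<y''$. By the claim, the component $\cW'$ of $\{|F|>1\}$ adjacent to $y'$ is unbounded. By \eqref{eq:asym},
\begin{equation}\label{eq:Finf}
F\sim\frac{c-\tau}{2(c+\tau)}\,e^{s(2T_0-T_1)}.
\end{equation}
So $2T_0>T_1$, and the distant points of $\cW'$ stay away from the imaginary axis. By Cauchy's estimates, the horizontal half-line going right from such a point remains in $\{|F|>1\}$. Hence $\cW'$ contains all the points of the open quadrant with large real part. There is then a path in $\cW'$ from $y'$ to a real point beyond $y''$. It encloses the component of $\{|F|<1\}$ adjacent to $y''$, which contradicts the claim. This proves Lemma~\ref{lem:M}.\qed

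\section{Systems with one or three phase transitions}\label{sec:examples}

\subsection{A single transition}\label{sec:mono}

Assume that $(1-\lambda)\omega_0=\lambda\omega_1$, and first that $ab\neq0$. We are then in case (N), or in case (F) with $\alpha_1=\alpha_2$. The function $V$ is positive and strictly decreasing on $(0,\infty)$. The solution $G$ is real and bounded, and $G'$ decays exponentially. An integration by parts gives
\[
\chi+\tau=\Omega(\xi_*)=\min_{g(0)=1}\int_0^\infty\Big(g'(t)^2+V\Big(\xi_*+\frac ts\Big)g(t)^2\Big)dt.
\]
The right-hand side is strictly increasing in $s$.

If $ab=0$, then both matrices have real eigenvalues, and the system is a limit of systems of type (N). So $\chi$ is nondecreasing. It is a nonconstant quotient of analytic functions by Section~\ref{sec:end}, hence it is strictly increasing. This proves the second assertion of Theorem~\ref{thm:main}, which covers the two examples of \cite{BLMZ}.

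\begin{rem}
For the systems of Sections~\ref{sec:foci} and~\ref{sec:mixed}, the proofs also give an explicit criterion: if $2T_0\leq T_1$, then $\chi$ has a single zero. In case (F) we then have $u/y<T_0\leq T_1/2\leq u_*/y$, so $J$ is empty. In case (M), \eqref{eq:Finf} and the claim that precedes it give $P\geq Q$ everywhere. In both cases $f$ changes sign at most once.
\end{rem}

\subsection{Example~\ref{ex}}

Here $\alpha_1=\sqrt2$, $\alpha_2=\sqrt{1+\epsilon^2}$ and $c=\epsilon$. By Proposition~\ref{prop:formula}, $\chi=\gamma_\epsilon(s)-\tau$, where $s=\beta/4$ and
\[
\gamma_\epsilon(s)=\frac{4\alpha_1\alpha_2}s\,\Re\Big(w\frac d{dw}\log{}_2F_1(m,m';1+m+m';w)\Big),\qquad
w=\frac{\epsilon^2+(\alpha_1-\alpha_2)^2}{\epsilon^2+(\alpha_1+\alpha_2)^2}.
\]
This expression does not depend on $\tau$. For small $s$, it is defined and continuous up to $\epsilon=0$, where we still have $0<w<1$. The hypergeometric series gives
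\[
\gamma_0(s)=-s\log(1-w)+O(s^2).
\]
Fix a small $s_1$ such that $\gamma_0(s_1)>0$. Then fix $\epsilon>0$ so small that $\gamma_\epsilon(s_1)>\epsilon$. By the last assertion of Lemma~\ref{lem:wkb}, $\gamma_\epsilon(s)$ tends to $\epsilon$ from below as $s\to\infty$. So there are $s_2>s_1$ and $\tau$ such that
\[
0<\gamma_\epsilon(s_2)<\tau<\epsilon.
\]
For this $\tau$, the function $\chi$ is negative near $0$, positive at $4s_1$, negative at $4s_2$ and positive near infinity. By continuity, the signs at $4s_1$ and $4s_2$ persist for all nearby triples $(A_0,A_1,\lambda)$, and so does Assumption~\ref{ass}. All these systems have exactly three phase transitions. This completes the proof of Theorem~\ref{thm:main}.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A. Stegun, \emph{Handbook of mathematical functions}, National Bureau of Standards, 1964.

\bibitem{BLMZ} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A. Zitt, \emph{On the stability of planar randomly switched systems}, Ann. Appl. Probab. \textbf{24} (2014), 292--311.

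\bibitem{CLTT} A.~Comtet, J.-M. Luck, C.~Texier and Y.~Tourigny, \emph{The Lyapunov exponent of products of random $2\times2$ matrices close to the identity}, arXiv:1208.6430.

\bibitem{CTT} A.~Comtet, C.~Texier and Y.~Tourigny, \emph{Products of random matrices and generalised quantum point scatterers}, arXiv:1004.2415; \emph{Representation theory and products of random matrices in $\mathrm{SL}(2,\dR)$}, arXiv:1911.00117.

\bibitem{Lag} G.~Lagasquie, \emph{A note on simple randomly switched linear systems}, arXiv:1612.01861.

\bibitem{LMR} S.~D. Lawley, J.~C. Mattingly and M.~C. Reed, \emph{Sensitivity to switching rates in stochastically switched ODEs}, Commun. Math. Sci. \textbf{12} (2014), 1343--1352.

\bibitem{MM} K.~Mallick and P.~Marcq, \emph{Noise-induced reentrant transition of the stochastic Duffing oscillator}, arXiv:cond-mat/0403039.

\bibitem{MSS} P.~Monmarch\'e, S.~J. Schreiber and \'E.~Strickler, \emph{Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments}, arXiv:2408.11179.

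\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and theorems in analysis II}, Springer, 1976.

\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein functions: theory and applications}, 2nd ed., De Gruyter, 2012.

\end{thebibliography}}
\end{document}
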